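\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Continuity of biorthogonality preservers]{A short proof of the
automatic continuity of biorthogonality preservers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the theorem of Burgos, Garc\'es and
Peralta that biorthogonality preserving linear surjections between
dual C$^*$-algebras, or between von Neumann algebras, are continuous.
It needs only the spectral theorem and one lemma on orthogonal series.
Together with a theorem of Cuntz, the same lemma extends the result
to all C$^*$-algebras.
\end{abstract}

\maketitle
\thispagestyle{empty}

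\section{Introduction and preliminaries}

For elements $a,b$ of a C$^*$-algebra we write $a\perp b$, and call
them \emph{orthogonal}, when $ab^*=b^*a=0$. A linear map $T:A\to B$
between C$^*$-algebras is \emph{biorthogonality preserving} if
$$a\perp b\ \Longleftrightarrow\ T(a)\perp T(b)\qquad(a,b\in A),$$
and \emph{orthogonality preserving} if the implication from left to
right holds.\smallskip

Bounded orthogonality preservers were described by W. Arendt
\cite{Arendt} on $C(K)$ spaces, by M. Wolff \cite{Wol} in the
symmetric case, and by M. Burgos, F.J. Fern\'andez-Polo,
J.J. Garc\'es, J. Mart\'inez and A.M. Peralta \cite{BFGMP} in general.
K. Jarosz \cite{Jar} found that, for bijections between $C(K)$ spaces,
boundedness need not be assumed. Our subject is the following
noncommutative counterpart, due to Burgos, Garc\'es and Peralta.

\begin{theorem}\label{t main}\cite[Corollary 12 and Theorem 19]{BGP}
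Let $A$ and $B$ be two dual (that is, compact) C$^*$-algebras or two
von Neumann algebras. Then each biorthogonality preserving linear
surjection $T:A\to B$ is continuous.
\end{theorem}

Both halves of the proof in \cite{BGP} depend on the description of
bounded preservers in \cite{BFGMP}. The dual case also uses the
structure of the C$^*$-algebra generated by two projections. The von
Neumann case goes through the type decomposition, theorems on linear
combinations of projections, the continuity of invertibility
preservers, and Kadison's theorem on Jordan
$^*$-isomorphisms.\smallskip

T. Oikhberg, A.M. Peralta and M. Ram\'irez \cite{OPR} extended
Theorem \ref{t main} to linear bijections from such an algebra onto a
Banach space which satisfy
$\|T(a)\pm T(b)\|\geq\max\{\|T(a)\|,\|T(b)\|\}$ whenever $a\perp b$.
We neither use nor recover that extension. The structure of
disjointness preservers of von Neumann algebras was studied by
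C.-W. Leung, C.-W. Tsai and N.-C. Wong \cite{LTW}. For arbitrary
C$^*$-algebras, the continuity question is recorded as open in
\cite[\S 1]{GP}.\smallskip

In this note we prove Theorem \ref{t main} without any of the tools
listed above, and without a reduction to commutative subalgebras. We
first show that $T$ can be applied term by term to an orthogonal
series. The dual case then follows because any two finite rank
projections lie under a third (Section \ref{s dual}). The von Neumann
case follows by repeatedly halving the spectrum of a self-adjoint
element (Section \ref{s vN}). In both cases $B$ may be any
C$^*$-algebra. Section \ref{s general}, which plays no part in the
proof of Theorem \ref{t main}, removes the restriction on $A$ as well.

\subsection{Preliminary results}

Orthogonality is a symmetric relation, the elements orthogonal to a
given one form a norm closed subspace, and only $0$ is orthogonal to
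itself. If $a\perp b$, then $(a+b)^*(a+b)$ is the sum of the positive
elements $a^*a$ and $b^*b$, whose product is zero. Thus
$\|a+b\|=\max\{\|a\|,\|b\|\}$. It follows that a series $\sum_n a_n$
of mutually orthogonal elements converges as soon as $\|a_n\|\to0$,
and that its sum has norm $\sup_n\|a_n\|$.\smallskip

\emph{From now on, $T:A\to B$ is a biorthogonality preserving linear
surjection between C$^*$-algebras.} By the above,
\begin{equation}\label{eq max}
\|T(a+b)\|=\max\{\|T(a)\|,\|T(b)\|\}\qquad(a\perp b).
\end{equation}
If $p\leq q$ are projections in $A$, then $p\perp q-p$, and so
\begin{equation}\label{eq mono}
\|T(p)\|\leq\|T(q)\|.
\end{equation}

The next lemma and its proof are adapted from
\cite[Lemmas 8 and 9]{BGP}, which treat multiples of minimal
projections. The observation here is that minimality is not needed,
and that without it the lemma also handles von Neumann algebras.

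\begin{lemma}\label{l series}
Let $(a_n)$ be a sequence of mutually orthogonal elements of $A$ with
$\|a_n\|\to0$. Then $\|T(a_n)\|\to0$ and
$$T\Big(\sum_n a_n\Big)=\sum_n T(a_n).$$
In particular, $\|T(\sum_n a_n)\|=\sup_n\|T(a_n)\|$.
\end{lemma}

\begin{proof}
Choose $t_n>0$ with $t_n\to0$ and $\|a_n\|\leq t_n^2$, and set
$b=\sum_n t_n^{-1}a_n$. Since $t_n^{-1}a_n\perp b-t_n^{-1}a_n$,
formula \eqref{eq max} gives $\|T(a_n)\|\leq t_n\|T(b)\|\to0$. Hence
the orthogonal series $\sum_nT(a_n)$ converges. Put
$r_n=\sum_{k>n}a_k$. By surjectivity, there is $z\in A$ with
$$T(z)=T\Big(\sum_k a_k\Big)-\sum_k T(a_k)=\lim_n T(r_n).$$
For $n\geq k$ we have $T(r_n)\perp T(a_k)$. In the limit
$T(z)\perp T(a_k)$, and therefore $z\perp a_k$, for every $k$. It
follows that $z\perp r_n$, and so $T(z)\perp T(r_n)$, for every $n$.
A second passage to the limit gives $T(z)\perp T(z)$, that is,
$T(z)=0$.
\end{proof}

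\section{Biorthogonality preservers on dual C$^*$-algebras}
\label{s dual}

A C$^*$-algebra is \emph{dual}, or \emph{compact}, when its minimal
projections span a dense subspace. Equivalently, it is
$^*$-isomorphic to a C$^*$-algebra of compact operators on a Hilbert
space (see \cite[4.7.20]{Dix}). As in \cite[Proposition 10]{BGP}, it
will be enough to bound $T$ on projections.

\begin{theorem}\label{t dual}
If $A$ is a dual C$^*$-algebra, then $T$ is continuous.
\end{theorem}

\begin{proof}
Regard $A$ as an algebra of compact operators. Any two projections
$p,q\in A$ lie under a third one, namely the range projection of
$p+q$. This projection belongs to $A$ because $p+q$ is positive and
has finite rank.\smallskip

We claim that $M=\sup\{\|T(p)\|:p\in A\hbox{ a projection}\}$ is
finite. If not, the previous paragraph and \eqref{eq mono} allow us to
choose projections $0=q_0\leq q_1\leq q_2\leq\cdots$ in $A$ with
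$\|T(q_n)\|>\|T(q_{n-1})\|+n$. The elements
$a_n=\frac1n(q_n-q_{n-1})$ are then mutually orthogonal and tend to
zero, while $\|T(a_n)\|>1$. This contradicts
Lemma \ref{l series}.\smallskip

By the spectral theorem, a self-adjoint $x\in A$ is a finite or norm
convergent sum $\sum_n\lambda_np_n$, with mutually orthogonal
projections $p_n\in A$ and $|\lambda_n|\leq\|x\|$.
Lemma \ref{l series} gives
$$\|T(x)\|=\sup_n|\lambda_n|\,\|T(p_n)\|\leq M\|x\|.$$
Taking real and imaginary parts, we get $\|T\|\leq2M$.
\end{proof}

\section{Biorthogonality preservers on von Neumann algebras}
\label{s vN}

When a self-adjoint element is cut into two spectral pieces,
\eqref{eq max} says that one of them carries the whole norm of its
image. We follow that piece until it is almost a multiple of a
projection.

\begin{theorem}\label{t vN}
If $A$ is a von Neumann algebra, then $T$ is continuous.
\end{theorem}

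\begin{proof}
It suffices to show that $\|T(x)\|\leq\|T(1)\|$ for each self-adjoint
$x\in A$ with $\|x\|\leq1$. Let $e(\cdot)$ be the spectral measure of
$x$. If an interval $I$ is split into disjoint halves $J$ and $J'$,
then $xe(J)\perp xe(J')$, and \eqref{eq max} gives
$$\|T(xe(I))\|=\max\{\|T(xe(J))\|,\|T(xe(J'))\|\}.$$
We can therefore choose intervals
$[-1,1]=I_0\supset I_1\supset\cdots$, each a half of the one before,
such that
$$\|T(xe(I_n))\|=\|T(x)\|\qquad(n\geq0).$$

Let $t$ be the point common to the closures of the $I_n$, and put
$y_n=(x-t1)e(I_n)$. Then $\|y_n\|\leq2^{1-n}$, and the differences
$$y_n-y_{n+1}=(x-t1)\,e(I_n\setminus I_{n+1})$$
are mutually orthogonal, with sum $y_0$. By Lemma \ref{l series}, the
telescoping series $\sum_{n\geq0}(T(y_n)-T(y_{n+1}))$ has sum
$T(y_0)$. In other words, $T(y_n)\to0$. Since $|t|\leq1$, we obtain
from \eqref{eq mono} that
$$\|T(x)\|=\|t\,T(e(I_n))+T(y_n)\|\leq\|T(1)\|+\|T(y_n)\|.$$
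Now let $n\to\infty$.
\end{proof}

Theorems \ref{t dual} and \ref{t vN} complete the proof of
Theorem \ref{t main}.

\begin{remark}{\rm
Surjectivity was used only to produce the element $z$ in
Lemma \ref{l series}. It cannot be omitted, even for abelian von
Neumann algebras \cite[Remark 20]{BGP}.}
\end{remark}

\section{Biorthogonality preservers on general C$^*$-algebras}
\label{s general}

To go beyond Theorem \ref{t main} we quote a theorem of J. Cuntz
\cite{Cuntz}: \emph{a seminorm on a C$^*$-algebra is continuous if its
restriction to every commutative C$^*$-subalgebra is continuous.}
A.M. Peralta and B. Russo \cite{PR} put it to a similar use for Jordan
derivations. The localisation argument below is of the kind found in
\cite{BC} and \cite{Jar}.

\begin{theorem}\label{t general}
For arbitrary C$^*$-algebras $A$ and $B$, the map $T$ is continuous.
\end{theorem}

\begin{proof}
Suppose not. By Cuntz's theorem, $T$ is unbounded on a commutative
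C$^*$-subalgebra $C$ of $A$. Identify $C$ with the algebra of
continuous functions on a compact Hausdorff space $K$ which vanish at
a fixed point. For open $U\subseteq K$, let
$C_U=\{f\in C:\supp f\subseteq U\}$. There is a point $t\in K$ such
that $T$ is unbounded on $C_U$ for every open $U\ni t$, since
otherwise a finite partition of unity would make $T$ bounded on
$C$.\smallskip

We claim that for each open $U\ni t$ and each $n\geq1$ there is
$g\in C_U$ with
$$t\notin\supp g,\qquad\|g\|\leq1/n,\qquad\|T(g)\|>1.$$
Evaluation at $t$ is a bounded functional on $C_U$, so $T$ is
unbounded on its kernel. Take $f\in C_U$ with $f(t)=0$,
$\|f\|\leq1/n$ and $\|T(f)\|>2$. For $k\geq0$, let $\varphi_k$ be the
tent function on $[0,\infty)$ with support $[2^{-k-1},2^{1-k}]$ and
peak value $1$ at $2^{-k}$, so that $\sum_k\varphi_k=1$ on $(0,1]$.
The functions $f_k=f\,\varphi_k(|f|)\in C_U$ vanish near $t$, satisfy
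$\|f_k\|\leq\min\{1/n,2^{1-k}\}$, and are orthogonal when their
indices differ by at least $2$. Applying Lemma \ref{l series} to both
series in $f=\sum_kf_{2k}+\sum_kf_{2k+1}$, we get
$$2<\|T(f)\|\leq2\sup_k\|T(f_k)\|.$$
Thus one of the $f_k$ serves as $g$.\smallskip

Now choose $g_1,g_2,\ldots$ inductively, applying the claim at step
$n$ to $U=K\setminus\bigcup_{j<n}\supp g_j$. The $g_n$ are mutually
orthogonal and tend to zero, while $\|T(g_n)\|>1$. This contradicts
Lemma \ref{l series}.
\end{proof}

A linear bijection $S$ between algebras is \emph{biseparating} when
$ab=0$ is equivalent to $S(a)S(b)=0$. J. Araujo and K. Jarosz
\cite{AJ} conjectured that such maps between C$^*$-algebras are
continuous. If $S$ is also \emph{symmetric}, that is,
$S(a^*)=S(a)^*$ for all $a$, then it is biorthogonality preserving.
Hence \cite[Corollary 21]{BGP} extends beyond von Neumann algebras.

\begin{corollary}
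Symmetric biseparating linear maps between C$^*$-algebras are
continuous.\hfill$\Box$
\end{corollary}

\end{document}
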